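\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\Qpb}{{\overline{\mathbb{Q}}_p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Locally algebraic vectors of patched modules:\\
A short proof in the generic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

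\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Pyvovarov's theorem on the locally algebraic vectors
of the patched Banach space representation at a generic potentially
semi-stable point. The theory of types and the interpolation of the Bernstein
centre are replaced by the Cayley--Hamilton theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Caraiani, Emerton, Gee, Geraghty, Pa\v{s}k\={u}nas and Shin \cite{CEG} used
Taylor--Wiles--Kisin patching to attach a unitary Banach space representation
$V(r)$ of $GL_n(F)$ to a representation $r$ of the Galois group of a $p$-adic
field $F$. They determined its locally algebraic vectors when $r$ is generic,
potentially crystalline, and lies on an automorphic component. Pyvovarov
\cite{Pyv} extended this to potentially semi-stable $r$, and obtained new cases
of the Breuil--Schneider conjecture. The purpose of this note is to give a
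simpler proof of his theorem.

\subsection{Notation}

Fix a prime $p\nmid 2n$ and a finite extension $F/\Qp$, with residue field of
order $q$, Weil group $W_F$ and inertia group $I_F$. Put $G=GL_n(F)$ and
$K=GL_n(\OO_F)$, and let $K_m\subset K$ be the principal congruence subgroup of
level $m$. The coefficient field $E\subset\Qpb$ is finite over $\Qp$ and
contains all conjugates of $F$. It has ring of integers $\OO$ and residue field
$\mathbb F$. The Schikhof dual is written $(\cdot)^d$.

Fix $\bar r:G_F\to GL_n(\mathbb F)$, and let
$R=R^{\square}_{\tilde{\mathfrak p}}$ be its lifting ring, as in \cite{CEG}. A
\emph{point} of an $\OO$-algebra $A$ is an $\OO$-algebra homomorphism
$z:A\to\Qpb$. The \emph{fibre} of an $A$-module $M$ at $z$ is
$M_z=M\otimes_{A,z}\Qpb$. If $A$ is an $R$-algebra, then $z$ defines a lift
$r_z$ of $\bar r$. When $z$ is $E$-valued, we use the same symbols for the
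corresponding objects over $E$.

Normalizations are those of \cite[\S1.8]{CEG}. For an $n$-dimensional
Weil--Deligne representation $D$ over $\Qpb$, put
\[
\pi(D)=\mathrm{rec}_p^{-1}(D^{F\text{-}ss})\otimes|\det|^{(n-1)/2},
\]
and call $D$ \emph{generic} if $\pi(D)$ has a Whittaker model. Let $r$ be
potentially semi-stable of regular weight. We put $\pi_{sm}(r)=\pi(WD(r))$, and
call $r$ generic if $WD(r)$ is. Regular Hodge types correspond bijectively to
irreducible algebraic representations of $\mathrm{Res}_{F/\Qp}GL_n$, and
$\pi_{alg}(r)$ is the representation attached to the Hodge type of $r$.

\subsection{The Breuil--Schneider conjecture}

For generic $r$, the conjecture of \cite{BS} predicts a $G$-invariant norm on
$\pi_{sm}(r)\otimes\pi_{alg}(r)$. One way to obtain such a norm is to embed
this representation in a unitary Banach space representation, and
\cite[\S2]{CEG} supplies a candidate. It constructs a complete Noetherian local
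$R$-algebra $R_\infty$ and a compact $R_\infty[G]$-module $M_\infty$. For every
$E$-valued point $x$ of $R_\infty$, the space
\[
V(r_x)=\Hom^{cont}_{\OO}(M_\infty\otimes_{R_\infty,x}\OO,E)
\]
is an admissible unitary Banach space representation of $G$
\cite[Proposition 2.13]{CEG}.

\subsection{Hecke modules}

For an open subgroup $U\subset K$, let $\HH_U=E[U\backslash G/U]$ be the Hecke
algebra. We study a smooth representation $\pi$ through the $\HH_U$-modules
$\pi^U$, using three standard facts. For the first two see \cite[\S2]{BZ}, and
for the third see \cite{Ber}.

\begin{enumerate}
\item[(H1)] If $\pi$ is absolutely irreducible, then $\pi^U$ has finite
dimension and $\HH_U\to\End_E(\pi^U)$ is surjective.
\item[(H2)] If $\pi$ is irreducible, $\pi'$ is smooth, and
$(\pi')^U\simeq\pi^U$ as $\HH_U$-modules for all sufficiently small $U$, then
$\pi'\simeq\pi$.
\item[(H3)] For fixed $U$, only finitely many inertial types $D|_{I_F}$ occur
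among the $D$ with $\pi(D)^U\neq0$. We write $\mathcal T_U$ for this finite
set.
\end{enumerate}

\subsection{Main result}

Let $\sigma$ be the tensor product of a finite-dimensional smooth
representation of $K$ and an irreducible algebraic representation. Choose a
$K$-stable lattice $\sigma^\circ\subset\sigma$, put
\[
M_\infty(\sigma^\circ)=
\Hom^{cont}_{\OO[[K]]}\bigl(M_\infty,(\sigma^\circ)^d\bigr)^d,
\]
and let $R_\infty(\sigma)$ be the image of $R_\infty$ in the endomorphism ring
of this module.

\begin{thm}\label{main}
Let $x$ be an $E$-valued point of $R_\infty(\sigma)[1/p]$. Then $r_x$ is
potentially semi-stable of regular weight. If $\pi_{sm}(r_x)$ is generic, then
\[
V(r_x)^{l.alg}\simeq\pi_{sm}(r_x)\otimes\pi_{alg}(r_x).
\]
\end{thm}

The main theorem of \cite{Pyv} (Theorem 1.6 there, restated as Theorem 7.7) is
the case where $\sigma$ is the representation denoted there by $\sigma_{min}$.

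\begin{coro}\label{norm}
If $x$ is as in Theorem \ref{main} and $r_x$ is generic, then
$\pi_{sm}(r_x)\otimes\pi_{alg}(r_x)$ has a non-zero admissible unitary Banach
completion.
\end{coro}

The proof in \cite{Pyv}, like that in \cite{CEG}, first determines the action
of the Bernstein centre on $V(r_x)^{l.alg}$. The centre does not detect
monodromy, which must therefore be controlled separately. This is done with
Bushnell--Kutzko types, the Schneider--Zink representations of $K$, two
companion papers on $\sigma_{min}$, and a stratification of the deformation
ring. The same argument is reused in \cite[Proposition 6.1.4]{Tung}.

We work with the whole of $\HH_U$, which does detect monodromy. Suppose that
$h\in\HH_U$ annihilates $\pi_{sm}(r_x)^U$. The generic representations
$\pi_{sm}(r_z)$ are fibres of finitely many families of induced
representations. The Cayley--Hamilton theorem then gives a relation
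\[
h^k+a_1h^{k-1}+\dots+a_k=0,\qquad a_i\in R[1/p],\quad x(a_i)=0,
\]
which holds in all of them. In particular it holds on classical automorphic
forms, and it survives patching. At $x$ it says that $h$ is nilpotent. Hence
$\pi_{sm}(r_x)\otimes\pi_{alg}(r_x)$ is the only possible constituent of
$V(r_x)^{l.alg}$, and it remains only to bound a dimension.

The results we quote are the construction of $M_\infty$, the theorems of Kisin
and Allen on local deformation rings, and classical facts on smooth and
automorphic representations. They are stated where they are needed. No result
of \cite{Pyv} or of its companion papers is used.

Several ideas are borrowed. Transporting a relation through the patching is the
method of \cite[Lemma 4.17]{CEG}, where it is applied to the commutative Hecke
algebra of a type. The dimension bound compares $x$ with an automorphic point,
as in \cite[Proposition 4.34 and Theorem 4.35]{CEG} and \cite{Pyv}, and rests
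on Diamond's use of the Auslander--Buchsbaum formula \cite{Dia}. The behaviour
of the local Langlands correspondence in families has been studied by Emerton
and Helm \cite{EH}, Saha \cite{Saha} and Disegni \cite{Dis}. Section
\ref{sec:interp} is an elementary piece of that theory, which we prove
directly. The contribution of this note is the Cayley--Hamilton argument that
joins these ideas.

\subsection{Outline of the paper}

Section \ref{sec:lalg} expresses locally algebraic vectors in terms of
coinvariants. Section \ref{sec:interp} constructs the families of induced
representations, and section \ref{sec:def} derives the relation above. Section
\ref{sec:lg} transports it to $M_\infty$, and section \ref{sec:supp} proves the
dimension bound. We combine the two in section \ref{sec:comp}, and deduce
Theorem \ref{main} and Corollary \ref{norm} in section \ref{sec:aut}.

\section{Locally algebraic vectors. First properties}\label{sec:lalg}

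The letter $W$ will denote an irreducible algebraic representation of
$\mathrm{Res}_{F/\Qp}GL_n$ over $E$, and $W^\circ\subset W$ a $K$-stable
lattice. For a Banach space representation $V$ of $G$, define the smooth
representation $\pi_W(V)=\varinjlim_U\Hom_U(W,V)$. By \cite[\S4.2]{Em17},
\begin{equation}\label{decomp}
V^{l.alg}\simeq\bigoplus_W\pi_W(V)\otimes W,
\qquad \pi_W(V)^U=\Hom_U(W,V).
\end{equation}

Let $M$ be a compact $R$-module with a continuous $R$-linear action of $G$. Put
$M[W]=M\otimes_\OO W^\circ$, with the diagonal action of $K$. Let $M[W]_U$ be
its largest Hausdorff quotient on which $U$ acts trivially, and set
\[
M(W,U)=M[W]_U[1/p].
\]
By adjunction,
\begin{equation}\label{dual}
\Hom^{cont}_\OO(M[W]_U,E)=\Hom_U\bigl(W,\Hom^{cont}_\OO(M,E)\bigr).
\end{equation}
If $UgU=\coprod g_iU$, then the operator $\sum g_i^{-1}$ on $M\otimes_\OO W$
descends to $M(W,U)$. Its transpose under \eqref{dual} is the Hecke operator
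$[UgU]$. In this way $M(W,U)$ is a right module over $R[1/p]\otimes_E\HH_U$.

Suppose that $M$ is finitely generated and projective over $S[[K]]$, where $S$
is a power series ring over $\OO$. Then $M[W]_U$ is free of finite rank over
$S$. Indeed, $M$ is a direct summand of a finite free $S[[U]]$-module, and
$u\otimes w\mapsto u^{-1}w$ identifies $(S[[U]]\otimes W^\circ)_U$ with
$S\otimes W^\circ$.

\section{Interpolation}\label{sec:interp}

\subsection{Generic Weil--Deligne representations}

A \emph{segment} is a set
$\Delta=\{\rho,\rho|\cdot|,\dots,\rho|\cdot|^{l-1}\}$, where $l\geq1$ and
$\rho$ is an irreducible representation of $W_F$. We put $d(\Delta)=\dim\rho$.
Two segments are \emph{linked} if their union is a segment and neither contains
the other.

Let $\Sp(\Delta)$ be the indecomposable Weil--Deligne representation on the
direct sum of the members of $\Delta$, and put
$\delta(\Delta)=\mathrm{rec}_p^{-1}(\Sp(\Delta))$. Every Frobenius semi-simple
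Weil--Deligne representation has the form $D=\bigoplus_{i=1}^e\Sp(\Delta_i)$.
By \cite[Theorem 9.7]{Zel}, $D$ is generic if and only if no two of the
$\Delta_i$ are linked. In that case, for any ordering of the segments,
\begin{equation}\label{ind}
\pi(D)\simeq
\bigl(\delta(\Delta_1)\times\dots\times\delta(\Delta_e)\bigr)
\otimes|\det|^{(n-1)/2},
\end{equation}
where $\times$ denotes normalized parabolic induction.

The next lemma is a form of the well-known fact that a generic representation
has the largest possible monodromy.

\begin{lemma}\label{rigid}
Let $D$ and $D'$ be Frobenius semi-simple Weil--Deligne representations over
$\Qpb$ which are isomorphic as representations of $W_F$. Assume that $D$ is
generic and that $\rk(N^k|D)\leq\rk(N^k|D')$ for all $k\geq0$. Then
$D\simeq D'$.
\end{lemma}

\begin{proof}
Write $D=\bigoplus_i\Sp(\Delta_i)$. For a segment $\Delta$, put
$J(\Delta)=\{i:\Delta\subset\Delta_i\}$ and $c(\Delta)=\#J(\Delta)$. Define
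$c'$ in the same way from $D'$. The function $c$ determines the multiplicity of
each segment in $D$, by descending induction on the length. So it suffices to
prove that $c=c'$. The two functions agree on segments of length one, where
they are multiplicities of irreducible representations of $W_F$.

Suppose that $\Delta$ is the disjoint union of two segments $\Delta^-$ and
$\Delta^+$, so that $J(\Delta)=J(\Delta^-)\cap J(\Delta^+)$. One of the sets
$J(\Delta^\pm)$ contains the other. Otherwise we could choose
$i\in J(\Delta^-)\setminus J(\Delta^+)$ and
$j\in J(\Delta^+)\setminus J(\Delta^-)$, and $\Delta_i$ and $\Delta_j$ would be
linked. Thus $c(\Delta)=\min(c(\Delta^-),c(\Delta^+))$. By induction on the
length,
\[
c(\Delta)=\min_{\rho\in\Delta}c(\{\rho\})
=\min_{\rho\in\Delta}c'(\{\rho\})\geq c'(\Delta)
\]
for every segment $\Delta$.

The rank of $N^k$ on $\Sp(\Delta_i)$ is $d(\Delta_i)$ times the number of
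subsegments of $\Delta_i$ of length $k+1$. Hence
\[
\sum_{\#\Delta=k+1}d(\Delta)\bigl(c(\Delta)-c'(\Delta)\bigr)
=\rk(N^k|D)-\rk(N^k|D')\leq0.
\]
The terms on the left are non-negative, so they all vanish.
\end{proof}

\subsection{Construction of the family}

Fix an $n$-dimensional inertial type $\tau$. Over an algebraically closed field
of characteristic zero, an irreducible representation of $W_F$ is an unramified
twist of one with finite image. It is determined up to unramified twist by its
restriction to $I_F$. So there is a finite set $\Sigma$ of segments with the
following property: over any algebraically closed extension of $\Qpb$, a
Frobenius semi-simple Weil--Deligne representation of type $\tau$ is a direct
sum of unramified twists of representations $\Sp(\Delta)$ with
$\Delta\in\Sigma$.

We assume that $E$ contains $q^{1/2}$, and that $\Sp(\Delta)$ and
$\delta(\Delta)$ are defined over $E$ for all $\Delta\in\Sigma$. This holds
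after a finite extension which depends only on $\tau$.

\begin{prop}\label{family}
Let $A$ be an integral domain containing $E$. Let $D$ be a Weil--Deligne
representation on a projective $A$-module of rank $n$, with
$\tr(w|D)=\tr\tau(w)$ for all $w\in I_F$. Then there are a finite ring
extension $A\subset B$ and a smooth $B[G]$-module $\II$ such that:
\begin{enumerate}
\item $\II^U$ is free of finite rank over $B$ for every open subgroup
$U\subset K$;
\item if $b$ is a point of $B$ for which $D_b=D\otimes_{A,b}\Qpb$ is generic,
then $(\II^U)_b\simeq\pi(D_b)^U$ as $\HH_U$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ be an algebraic closure of the fraction field of $A$. Write
\[
(D\otimes_A\Omega)^{F\text{-}ss}\simeq
\bigoplus_{i=1}^e\Sp(\Delta_i)\otimes\mathrm{unr}(\alpha_i),
\qquad\Delta_i\in\Sigma,\quad\alpha_i\in\Omega^\times,
\]
where $\mathrm{unr}(\alpha)$ is the unramified character sending a geometric
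Frobenius $\Phi$ to $\alpha$. An eigenvalue $\gamma$ of $\Phi$ on
$\Sp(\Delta_i)$ is non-zero and algebraic over $E$, and
$(\gamma\alpha_i)^{\pm1}$ is an eigenvalue of $\Phi^{\pm1}$ on $D$. Hence
$\alpha_i^{\pm1}$ is integral over $A$, and
$B=A[\alpha_1^{\pm1},\dots,\alpha_e^{\pm1}]$ is finite over $A$.

The direct sum above defines a Weil--Deligne representation $D'$ over $B$. Put
$\delta_i=\delta(\Delta_i)\otimes_EB$, with the action twisted by
$g\mapsto\alpha_i^{\mathrm{val}_F(\det g)}$, and define
\[
\II=(\delta_1\times\dots\times\delta_e)\otimes|\det|^{(n-1)/2}.
\]
Let $P$ be the parabolic subgroup from which we induce. Since $G=PK$,
restriction of functions to $K$ identifies $\II$ with
$B\otimes_E\Ind_{P\cap K}^K\bigl(\bigotimes_i\delta(\Delta_i)\bigr)$. This
proves (1). It also shows that the formation of $\II$ and of $\II^U$ commutes
with passage to fibres.

Let $b$ be as in (2). Every element of $W_F$ has the same trace on $D$ and on
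$D'$, as one sees in $\Omega$. So $D_b^{F\text{-}ss}$ and $D'_b$ are isomorphic
representations of $W_F$. Ranks cannot increase under specialization, and the
monodromy operator of $D'$ is a matrix with entries in $E$. Therefore
\[
\rk(N^k|D_b)\leq\rk(N^k|D\otimes_A\Omega)=\rk(N^k|D'_b).
\]
Lemma \ref{rigid} gives $D_b^{F\text{-}ss}\simeq D'_b$, and then \eqref{ind}
gives $\II_b\simeq\pi(D_b)$.
\end{proof}

\section{Local deformation rings}\label{sec:def}

Let $\mathbf v$ be a regular Hodge type and $\tau$ an inertial type. Kisin
\cite{Kis} constructed a reduced $p$-torsion free quotient $R(\tau,\mathbf v)$
of $R$, whose points are exactly the potentially semi-stable lifts of type
$(\tau,\mathbf v)$. For $E$ large enough, it has the following properties.

\begin{enumerate}
\item[(D1)] There is a Weil--Deligne representation $D$ of type $\tau$ on a
projective $R(\tau,\mathbf v)[1/p]$-module of rank $n$, such that
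$D_z\simeq WD(r_z)$ for every point $z$.
\item[(D2)] If $r_z$ is generic, then the local ring of
$R(\tau,\mathbf v)[1/p]$ at $z$ is regular of dimension
$d=n^2+[F:\Qp]\,n(n-1)/2$.
\end{enumerate}

Property (D1) is Fontaine's recipe applied to the $(\varphi,N)$-module with
descent data of \cite[Theorem 2.5.5 and \S2.7]{Kis}. Property (D2) is
\cite[Theorem 3.3.4]{Kis} together with
\cite[Lemma 1.1.3 and Theorem 1.2.7]{All}.

\medskip

\emph{Until the end of section \ref{sec:supp} we fix $W$ and $U$.} Let
$\mathbf v$ be the Hodge type corresponding to $W$. We take $E$ large enough
for (D1), (D2) and Proposition \ref{family} to apply to each of the finitely
many $\tau\in\mathcal T_U$. Put
\[
A=\prod_{\tau\in\mathcal T_U}R(\tau,\mathbf v)[1/p].
\]
No two factors have a point in common, so $A$ is a quotient of $R[1/p]$. Let
$X$ be the set of points $z$ of $A$ for which $r_z$ is generic.

\begin{prop}\label{CH}
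Let $x\in X$ be $E$-valued.
\begin{enumerate}
\item If $y\in X$ and some irreducible component of $\Spec A$ contains both $x$
and $y$, then $\dim\pi_{sm}(r_x)^U=\dim\pi_{sm}(r_y)^U$.
\item Suppose that $h\in\HH_U$ annihilates $\pi_{sm}(r_x)^U$. Then there are
$a_1,\dots,a_k\in R[1/p]$ with $x(a_i)=0$, such that
\[
h^k+z(a_1)h^{k-1}+\dots+z(a_k)
\]
annihilates $\pi_{sm}(r_z)^U$ for every $z\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
For each minimal prime $\qq$ of $A$, apply Proposition \ref{family} to $A/\qq$
and the representation given by (D1). We obtain $B_\qq$ and $\II_\qq$. Every
point of $A/\qq$ extends to a point of the finite extension $B_\qq$. If $x$ and
$y$ are points of $A/\qq$, then both dimensions in (1) are equal to the rank of
$\II_\qq^U$.

For (2), put $B=\prod_\qq B_\qq$ and $L=\prod_\qq\II_\qq^U$. These are finitely
generated $A$-modules, and $h$ acts $B$-linearly on $L$. Each $z\in X$ extends
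to a point $b$ of $B$, and $L_b\simeq\pi_{sm}(r_z)^U$ for every such $b$.

Let $\mm\subset A$ be the kernel of $x$, and let $\mathfrak r$ be the radical
of $\mm B$. The ring $B/\mathfrak r$ is a finite product of finite extensions
of $E$, and all its points extend $x$. So $h$ annihilates $L/\mathfrak rL$. For
large $j$ we get
\[
h^jL\subset\mathfrak r^jL\subset\mm L.
\]
Apply the Cayley--Hamilton theorem \cite[Theorem 2.1]{Mat} to the endomorphism
$h^j$ of the $A$-module $L$. It gives a relation
$h^k+a_1h^{k-1}+\dots+a_k=0$ on $L$, with all $a_i\in\mm$. Lift the $a_i$ to
$R[1/p]$, and specialize the relation to the fibres $L_b$.
\end{proof}

\section{Local-global compatibility}\label{sec:lg}

We first recall what we need about the construction of $M_\infty$. It starts
from a globalization of $\bar r$ and a definite unitary group, which is
isomorphic to $G$ at a chosen place $\mathfrak p\mid p$.

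Let $\tilde S_0$ be the completed cohomology of this group at $\mathfrak p$,
with the weight and level away from $\mathfrak p$ and the localization fixed in
\cite[\S2.3]{CEG}. For $m\geq1$, let $\tilde S_m$ be the corresponding space at
an auxiliary Taylor--Wiles level, cut out by the projector of
\cite[\S2.6]{CEG}. We number these levels along the subsequence used for the
patching. A global deformation ring $R^{gl}_m$ acts on $\tilde S_m$ through the
Hecke algebra, for every $m\geq0$.

Let $\Lambda$ be the power series ring over $\OO$ in the framing variables, and
put
\[
M_m=\tilde S_m^d\,\widehat\otimes_\OO\,\Lambda.
\]
The ring $R$ acts on $M_m$ through the framed deformation ring
$R_m^{gl}\widehat\otimes_\OO\Lambda$. The following properties come from the
construction in \cite[\S\S2.6--2.8, Proposition 2.10 and Corollary 2.11]{CEG}.

\begin{enumerate}
\item[(P1)] There is a local homomorphism
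$S_\infty=\OO[[Y_1,\dots,Y_s]]\to R_\infty$ such that $M_\infty$ is finitely
generated and projective over $S_\infty[[K]]$. Each $\tilde S_m^d$ is finitely
generated and projective over $\OO[[K]]$.

\item[(P2)] $R_\infty=R\,\widehat\otimes_\OO\,R'$, where $R'[1/p]$ is regular
of pure dimension $s-d$. (The ring $R'$ is a power series ring over the
completed tensor product of potentially crystalline lifting rings at the other
places above $p$. These have regular generic fibres by
\cite[Theorem 3.3.8]{Kis}.)

\item[(P3)] The $M_m$ are $S_\infty$-modules. There are a decreasing sequence
of open ideals $\mathfrak b_m\subset S_\infty$ and $R[K]$-linear isomorphisms
\[
(M_m/\mathfrak b_m)_{K_{2m}}\simeq(M_\infty/\mathfrak b_m)_{K_{2m}},
\]
and $M_\infty=\varprojlim_m(M_\infty/\mathfrak b_m)_{K_m}$. For a given
$g\in G$ and all large $m$, the isomorphisms are compatible with the maps
$(\,\cdot\,/\mathfrak b_m)_{K_{2m}}\to(\,\cdot\,/\mathfrak b_m)_{K_m}$ induced
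by $g$. (This is how the action of $G$ on $M_\infty$ is defined.)

\item[(P4)] Let $\mathfrak a=(Y_1,\dots,Y_s)$. Then
$M_\infty/\mathfrak aM_\infty\simeq\tilde S_0^d$ as $G$-modules, and $R_\infty$
acts on this quotient through a surjection of $R$-algebras
$R_\infty\to R_0^{gl}$.
\end{enumerate}

We also need two facts on classical automorphic forms.

\begin{enumerate}
\item[(A1)] For $m\geq0$, the representation
$\pi_W(\tilde S_m[1/p])\otimes_E\Qpb$ is a direct sum of irreducible
representations of $G$, on each of which $R_m^{gl}$ acts through a point. Let
$r$ be the restriction to $G_F$ of the Galois representation given by such a
point. Then $r$ is potentially semi-stable of Hodge type $\mathbf v$, it is
generic, and the summand is $\pi_{sm}(r)$.

\item[(A2)] For $m=0$, distinct summands give distinct points of $R_0^{gl}$.
\end{enumerate}

Indeed, these locally algebraic vectors are classical automorphic forms
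\cite[Proposition 3.2.4]{Em06}. The automorphic representations which occur
have a base change to $GL_n$ \cite[Corollaire 5.3]{Lab}, and it is cuspidal
because the residual Galois representation is irreducible. So (A1) amounts to
the genericity of cuspidal representations \cite{Sha} and classical
local-global compatibility \cite[Theorem 1.1]{Car}. Fact (A2) is the
multiplicity one theorem \cite[Th\'eor\`emes 5.4 and 5.9]{Lab}, combined with
the choices of \cite[\S2.3]{CEG}, which make the contribution of the places
other than $\mathfrak p$ one-dimensional. See the proof of
\cite[Theorem 4.35]{CEG}.

\begin{prop}\label{transfer}
Let $t\in R[1/p]\otimes_E\HH_U$. Suppose that, for every $z\in X$, the
specialization of $t$ at $z$ annihilates $\pi_{sm}(r_z)^U$. Then $t$
annihilates $M_\infty(W,U)$.
\end{prop}

\begin{proof}
We first show that $t$ annihilates each $M_m(W,U)$. Let $\zeta:\Lambda\to\OO$
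be an $\OO$-algebra homomorphism. By \eqref{dual}, the fibre $M_m(W,U)_\zeta$
is dual to $\pi_W(\tilde S_m[1/p])^U$. By (A1), after extension of scalars to
$\Qpb$ the latter is a direct sum of non-zero modules $\pi_{sm}(r_z)^U$, with
$R$ acting through $z$. Here $r_z$ is the representation $r$ of (A1), written
in the basis given by the framing $\zeta$. Each such $z$ lies in $X$, by the
definition of $\mathcal T_U$. So $t$ annihilates the fibre at $\zeta$.

Now $M_m[W]_U$ is free of finite rank over $\Lambda$, by (P1) and section
\ref{sec:lalg}, and $t$ acts $\Lambda$-linearly. A power series which vanishes
at every $\zeta$ is zero. Hence $t$ annihilates $M_m(W,U)$.

We now pass to the limit. After multiplying $t$ by a power of $p$, we may
assume that its action on every $M(W,U)$ is induced by a finite sum of
operators on $M[W]$,
\[
\tilde t=\sum_j a_jg_j\otimes w_j,
\qquad a_j\in R,\quad g_j\in G,\quad w_j\in\End_\OO(W^\circ),
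\]
where the $a_j$, $g_j$, $w_j$ do not depend on $M$. Since $M_m[W]_U$ is
$p$-torsion free, the image of $\tilde t(M_m[W])$ in $M_m[W]_U$ is zero.

Put $\overline M_m=(M_\infty/\mathfrak b_m)_{K_m}$, and let $v\in M_\infty[W]$.
By (P3), we can choose $v_m\in M_m[W]$ with the same image as $v$ in
$(M_\infty/\mathfrak b_m)_{K_{2m}}\otimes W^\circ$. For large $m$, the elements
$\tilde tv$ and $\tilde tv_m$ then have the same image in
$\overline M_m\otimes W^\circ$. Therefore $\tilde tv$ maps to zero in
$(\overline M_m\otimes W^\circ)_U$. By compactness, the inverse limit of these
modules is $M_\infty[W]_U$. So $\tilde tv$ maps to zero in $M_\infty[W]_U$.
\end{proof}

\section{Support of patched modules}\label{sec:supp}

Put $\MM=M_\infty(W,U)$ and $S=S_\infty[1/p]$. By (P1) and section
\ref{sec:lalg}, $\MM$ is free of finite rank over $S$. If $x$ is an $E$-valued
point of $R_\infty$, then \eqref{dual} gives an isomorphism of
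finite-dimensional $\HH_U$-modules
\begin{equation}\label{fibre}
\pi_W(V(r_x))^U\simeq\Hom_E(\MM_x,E).
\end{equation}

\begin{lemma}\label{support}
The action of $R_\infty$ on $\MM$ factors through
$A_\infty=R_\infty\otimes_RA$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{transfer} to $t=a\otimes1$, for $a$ in the kernel of
$R[1/p]\to A$.
\end{proof}

\begin{prop}\label{bound}
Let $x$ be an $E$-valued point of $A_\infty$ such that $r_x$ is generic. Then
$\dim\MM_x\leq\dim\pi_{sm}(r_x)^U$.
\end{prop}

\begin{proof}
We may assume that $\MM_x\neq0$. Let $\tau$ be the inertial type of $r_x$, and
let $C$ be the local ring of $A_\infty$ at $x$. By (P2), the completion of $C$
is the completed tensor product over $E$ of the completed local rings of
$R(\tau,\mathbf v)[1/p]$ and $R'[1/p]$ at $x$. By (D2) and (P2), $C$ is
therefore regular of dimension $d+(s-d)=s$.

The $s$ elements $Y_i-x(Y_i)$ form a regular sequence on the free $S$-module
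$\MM$. They lie in the maximal ideal of $C$, so they form a regular sequence on
$\MM\otimes_{A_\infty}C$. By the Auslander--Buchsbaum formula
\cite[Theorem 19.1]{Mat}, this $C$-module is free.

Let $Z=\Spec A_\infty/\qq$ be the unique irreducible component of
$\Spec A_\infty$ through $x$. By the freeness just proved, the fibre of $\MM$
over the residue field of $\qq$ has dimension $\dim\MM_x>0$. By upper
semi-continuity,
\[
\dim\MM_x\leq\dim\MM_y\qquad\text{for every point $y$ of $Z$.}
\]

We claim that $y$ can be chosen to vanish on $\mathfrak a$. The prime $\qq$ is
minimal in the support of $\MM$, so it is an associated prime of $\MM$. As
$\MM$ is torsion free over $S$, the map $S\to A_\infty/\qq$ is injective. It is
also finite, because $A_\infty/\qq$ is a quotient of an $S$-subalgebra of
$\End_S(\MM)$. So $Z\to\Spec S$ is surjective, which proves the claim.

For such a $y$, (P4) and \eqref{dual} show that $y$ factors through $R_0^{gl}$,
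and that $\MM_y$ is dual to the corresponding eigenspace in
$\pi_W(\tilde S_0[1/p])^U\otimes_E\Qpb$. This eigenspace is non-zero. By (A1)
and (A2), $r_y$ is generic and the eigenspace is $\pi_{sm}(r_y)^U$. The image
of $Z$ in $\Spec A$ lies in an irreducible component, so Proposition
\ref{CH}(1) gives
\[
\dim\MM_x\leq\dim\MM_y=\dim\pi_{sm}(r_y)^U=\dim\pi_{sm}(r_x)^U.\qedhere
\]
\end{proof}

\section{Computation of locally algebraic vectors}\label{sec:comp}

We now let $W$ and $U$ vary, and return to the original coefficient field.

\begin{thm}\label{comp}
Let $x$ be an $E$-valued point of $R_\infty$ with $V(r_x)^{l.alg}\neq0$. Then
$r_x$ is potentially semi-stable of regular weight. If $r_x$ is generic, then
\[
V(r_x)^{l.alg}\simeq\pi_{sm}(r_x)\otimes\pi_{alg}(r_x).
\]
\end{thm}

\begin{proof}
For any single pair $(W,U)$ we may enlarge $E$ as in section \ref{sec:def},
since (P1)--(P4), (A1) and (A2) are preserved by finite extension of scalars.

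Suppose that $\pi_W(V(r_x))^U\neq0$. By \eqref{fibre} and Lemma \ref{support},
$x$ is a point of $A_\infty$. So $r_x$ is potentially semi-stable of regular
weight, and $W=\pi_{alg}(r_x)$. Hence the sum \eqref{decomp} has exactly one
non-zero term:
\[
V(r_x)^{l.alg}\simeq\pi_x\otimes W,\qquad
W=\pi_{alg}(r_x),\quad\pi_x=\pi_W(V(r_x)).
\]

Assume that $\pi=\pi_{sm}(r_x)$ is generic. Let $U$ be small enough that
$\pi^U$ and $\pi_x^U$ are both non-zero. By (H2), it suffices to show that
$\pi_x^U\simeq\pi^U$. These are finite-dimensional $\HH_U$-modules, so by the
Noether--Deuring theorem we may check this after enlarging $E$.

Let $\mathfrak J\subset\HH_U$ be the annihilator of $\pi^U$, and let
$h\in\mathfrak J$. By Propositions \ref{CH}(2) and \ref{transfer}, the module
$M_\infty(W,U)$ is annihilated by an element $h^k+a_1h^{k-1}+\dots+a_k$ with
$x(a_i)=0$. Taking the fibre at $x$ and using \eqref{fibre}, we find that $h^k$
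annihilates $\pi_x^U$.

Let $\Theta$ be a simple subquotient of $\pi_x^U$. If $v\in\Theta$ and
$\mathfrak Jv\neq0$, then $\mathfrak Jv=\Theta$. So $hv=v$ for some
$h\in\mathfrak J$, which contradicts the nilpotence of $h$. Thus $\Theta$ is a
simple module over $\HH_U/\mathfrak J$. By (H1) this algebra is
$\End_E(\pi^U)$, so $\Theta\simeq\pi^U$.

Finally, $\dim\pi_x^U\leq\dim\pi^U$ by \eqref{fibre} and Proposition
\ref{bound}. Therefore $\pi_x^U=\Theta\simeq\pi^U$.
\end{proof}

\section{Points on automorphic components}\label{sec:aut}

\begin{proof}[Proof of Theorem \ref{main}]
As in section \ref{sec:lalg}, the module $(M_\infty\otimes_\OO\sigma^\circ)_K$
is free of finite rank over $S_\infty$. Its Schikhof dual is
$\Hom^{cont}_{\OO[[K]]}(M_\infty,(\sigma^\circ)^d)$, so it is equal to
$M_\infty(\sigma^\circ)$. It is a finitely generated faithful
$R_\infty(\sigma)$-module, so its fibre at $x$ is non-zero by Nakayama's lemma.

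The dual of this fibre is $\Hom_K(\sigma,V(r_x))$. The image of a $K$-linear
map $\sigma\to V(r_x)$ consists of locally algebraic vectors. Hence
$V(r_x)^{l.alg}\neq0$, and Theorem \ref{comp} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{norm}]
Take the closure of $\pi_{sm}(r_x)\otimes\pi_{alg}(r_x)$ in $V(r_x)$. A closed
subrepresentation of an admissible unitary Banach space representation is again
admissible and unitary.
\end{proof}

\noindent\textbf{Remark.} Corollary \ref{norm} does not depend on Proposition
\ref{bound}. Without that proposition, the proof of Theorem \ref{comp} still
shows that every irreducible subquotient of $\pi_x$ is isomorphic to
$\pi_{sm}(r_x)$. Since $\pi_x$ is admissible, it then has finite length and
contains $\pi_{sm}(r_x)$. So the existence of the invariant norm requires
neither the smoothness statement (D2) nor the multiplicity one statement (A2).

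\end{document}
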